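\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gb}{\overline G}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{Noise-induced escape in damped forced oscillators\\
always passes through an unstable periodic orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the exit of a weakly perturbed, periodically forced planar system
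with negative divergence from a basin of attraction. The noise may be
degenerate, and nothing is assumed about the basin boundary, which may be
fractal and carry non-hyperbolic chaotic dynamics. We prove that every optimal
exit path converges to one of finitely many unstable periodic orbits. With
probability tending to one, the diffusion follows one of these orbits for any
prescribed number of periods shortly before it exits. In the absence of
heteroclinic tangencies, the exit location itself concentrates on them. Their
common period does not depend on the noise: it is the denominator of the
prime-end rotation number of the basin, which we show to be rational. The
results apply to the Duffing oscillator for every positive damping and every
amplitude and frequency of the forcing.
\end{abstract}

\noindent{\small{\it } \\
2020 {\it Mathematics Subject Classification.} 60F10, 37E30 (primary), 60H10,
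34F05 (secondary).\\
{\it Keywords and phrases.} Stochastic exit problem, large deviations,
most probable exit path, fractal basin boundary, accessible periodic orbit,
prime ends, Duffing oscillator.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A system resting in an attractor will eventually be driven out of its basin by
noise, however weak. For a gradient system, the route is known in advance: it
leads over the lowest pass of the potential, which is an equilibrium point.
For a periodically forced system
\begin{equation}\label{sde}
\dd x_t=f(x_t,t)\,\dd t+\sigma g(t)\,\dd W_t ,
\end{equation}
the natural substitute for the pass is an unstable periodic orbit. The passage
through such an orbit has been analysed in depth. Day~\cite{Day2} discovered
that the exit law rotates as a function of $|\log\sigma|$; see also Maier and
Stein~\cite{MS}. Berglund and Gentz determined the profile of this
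\emph{cycling}, first for a piecewise linear model~\cite{BG1} and then for
general planar diffusions~\cite{BG2}.

In these works the periodic orbit \emph{is} the boundary of the basin, so that
escape has to occur through it. This is no longer so once the forced particle
has inertia. The stroboscopic map is then an area-contracting diffeomorphism
of the plane. Its basin boundaries are often fractal, and contain infinitely
many periodic orbits and uncountably many aperiodic ones. One therefore has to
ask whether noise-induced escape goes through a periodic orbit at all. There
are two obstacles.
\begin{enumerate}
\item The theory of large deviations~\cite{FW,Day1} locates the exit at the
minima of the quasipotential on the boundary. But the quasipotential is
constant on every transitive set, such as a chaotic saddle (see~\cite{GHT}).
Its values thus cannot single out one orbit of the saddle.
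\item The dynamics on the boundary is not known. It may involve homoclinic
tangencies and vanishing Lyapunov exponents, and for a given equation one can
seldom check that it does not.
\end{enumerate}
Escape in chaotic systems has been studied numerically since the work of
Kautz~\cite{Kautz} and Grassberger~\cite{Gr}. From simulations of the Holmes
map, Silchenko, Beri, Luchinsky and McClintock~\cite{SBLM} inferred that a
fractal boundary is generically reached at an \emph{accessible} periodic
orbit in the sense of Grebogi, Ott and Yorke~\cite{GOY}, in flows as well as
in maps. The computations of Cilenti, Cameron and Balachandran~\cite{CCB}
likewise suggest that the most probable escape paths of forced Duffing
oscillators end on saddle cycles. We know of no earlier proof.

This paper shows that the passage through a periodic orbit is forced by area
contraction. Let $R$ be the activation energy and $\tau$ the first-exit time
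from the basin. By Theorem~\ref{thm_gates}, there are finitely many unstable
periodic orbits, which we call \emph{gates}, such that every path escaping
with action $R$ converges to one of them. By Theorem~\ref{thm_exit}, the
diffusion follows a gate shortly before time $\tau$. No genericity is needed
for these statements. If, in addition, no two gates are joined by a
heteroclinic tangency, then
\begin{equation}\label{intro}
\sigma^2\log\tau\to R
\qquad\text{and}\qquad
\dist(x_\tau,\cO_\tau)\to0
\end{equation}
in probability as $\sigma\to0$, where $\cO_t$ is the finite set of positions
of the gates at time $t$.

The main part of the proof is a deterministic result on area-contracting maps,
Theorem~\ref{thm_det}. It has two groups of predecessors. Alligood and
Yorke~\cite{AY} and Ortega and Ruiz del Portal~\cite{OR} obtain periodic
points from a prime-end rotation number which is \emph{assumed} to be
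rational. Without area contraction, it can be irrational~\cite{HOR}.
Crovisier and Pujals~\cite{CP} introduced mildly dissipative maps, for which
stable manifolds are \emph{assumed} to separate a disc, and with
Tresser~\cite{CPT} they excluded cycles for such maps when the entropy
vanishes. We borrow from them the idea of using stable manifolds as walls. The
separation property we need is weaker than theirs, and we prove it for
arbitrarily weak dissipation.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Model and results}

\subsection{Forced planar systems and their quasipotential}

In~\eqref{sde}, let $x_t\in\R^2$, let $W_t$ be an $m$-dimensional Brownian
motion, and let $f$ and $g$ have period $1$ in $t$. We denote by
$\varphi_{t,s}$ the flow of $\dot x=f(x,t)$ from time $s$ to time $t$, and by
$F=\varphi_{1,0}$ the stroboscopic map. For $u\in L^2([0,1],\R^m)$, let $F_u$
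be the time-one map of
\[
\dot x=f(x,t)+g(t)u(t),
\]
and let $I(u)=\frac12\|u\|^2$ be the \emph{action} of the control $u$.

Let $A$ be an attractor of $F$, with basin $B$. The \emph{quasipotential}, the
\emph{activation energy} and the \emph{well} are defined by
\begin{gather*}
U(x)=\inf\Bigl\{\sum_{j<n}I(u_j)\colon n\geq1,\
x\in F_{u_{n-1}}\circ\dots\circ F_{u_0}(A)\Bigr\},\\
R=\inf_{x\notin B}U(x),\qquad G=\{U<R\}.
\end{gather*}
We also set
\begin{equation}\label{XY}
X=\bigcap_{n\geq0}F^n(\Gb),\qquad Y=X\setminus B,\qquad
\cO=\{\text{periodic points of $F$ in $Y$}\}.
\end{equation}
The orbits in $\cO$ are the gates. Note that $Y\subset\partial B$, and that
$\Gb$ may be much smaller than $\{U\leq R\}$.

An \emph{optimal exit path} is a sequence $x_{n+1}=F_{u_n}(x_n)$, $n\geq0$,
which does not converge to $A$ and satisfies
\[
x_0\in G,\qquad U(x_0)+\sum_{n\geq0}I(u_n)\leq R .
\]
Every escape path of action $R$ issued from $A$ at time $-\infty$ is of this
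form, once its origin of time is put far enough in the past. The first-exit
time of the diffusion is
$\tau=\inf\{t\geq0\colon x_t\notin\varphi_{t,0}(B)\}$.

\subsection{Main results}

\noindent{\bf Hypotheses.}
\begin{enumerate}
\item[H1.] The drift $f$ is $C^2$ and $g$ is $C^1$. Solutions of $\dot x=f$
exist for all $t\in\R$. Solutions of~\eqref{sde} exist for all $t\geq0$ when
$\sigma W$ is replaced by any continuous path, the integral of $g$ being
defined by parts.
\item[H2.] $\operatorname{div}_xf\leq-\gamma$ for a constant $\gamma>0$.
\item[H3.] For all $(x,t)$, the columns of $g(t)$ and of
$\partial_xf(x,t)g(t)-g'(t)$ together span $\R^2$.
\item[H4.] The set $A=F(A)$ is compact, connected and asymptotically stable,
and contains a dense forward orbit.
\item[H5.] $R$ is finite and $G$ is bounded.
\end{enumerate}
The attractor may be a sink or a strange attractor. If it has several
components, one considers one of them and a multiple of the period.

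\begin{example}[Duffing oscillator]
Consider
\[
\ddot r+\gamma\dot r+\Pi'(r)=e(t)+\sigma\dot W_t ,
\]
where $\gamma>0$, the forcing $e$ is periodic and $C^2$, and $\Pi$ is a
polynomial of positive even degree with positive leading coefficient.
Hypotheses H2 and H3 are immediate. For H1, apply Gronwall's lemma to
$\frac12(\dot r-\sigma W)^2+\Pi(r)$. For small $c>0$, the proper function
$\mathcal E=\frac12\dot r^2+\Pi(r)+cr\dot r$ satisfies
$\dot{\mathcal E}\leq-c'\mathcal E+C(1+u^2)$ along controlled paths, so that
the sublevel sets of $U$ are bounded. Since every smooth curve $r(t)$ is a
controlled path, H5 holds as soon as $B\neq\R^2$. The results below thus hold
for all values of the parameters, and for every transitive attractor which is
not globally attracting.
\end{example}

\begin{theorem}\label{thm_gates}
Assume H1--H5.
\begin{enumerate}
\item {\bf Gates:} The set $\cO$ is finite and nonempty, and $U=R$ on $\cO$.
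The prime-end rotation number of $B$ is rational, say $p/q$ in lowest terms.
Every gate has minimal period $q$, and Floquet multipliers $\mu\geq1>\nu>0$.
\item {\bf Optimal paths:} Optimal exit paths exist, and each of them
converges to a gate.
\item {\bf Exit set:} The set $Y\setminus\cO$ consists of orbits of
heteroclinic tangency between points of $\cO$, which form no cycle. If there
is no such orbit, in particular if $F$ is Kupka--Smale, then $Y=\cO$. In that
case, near each point of $\cO$, one whole side of the local strong stable
manifold lies in $B$, so that the gates are accessible.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm_exit}
Assume H1--H5, and let $x_0\in B$. The following holds as $\sigma\to0$.
\begin{enumerate}
\item {\bf Exit time:} $\sigma^2\log\tau\to R$ in probability.
\item {\bf Exit path:} For all $M,\delta>0$, with probability tending to one,
there is a solution of $\dot y=f(y,t)$ with $y(0)\in Y$ such that
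$|x_t-y(t)|<\delta$ for all $t\in[\tau-M,\tau]$.
\item {\bf Passage through a gate:} For all $N,\delta>0$ there is an $M$ such
that, with probability tending to one, $x_t$ stays within $\delta$ of a
periodic solution issued from $\cO$ during a subinterval of $[\tau-M,\tau]$ of
length $N$.
\end{enumerate}
\end{theorem}

When $Y=\cO$, the first two assertions yield~\eqref{intro}. Both theorems rest
on the following result. A compact invariant set is \emph{chain transitive} if
any two of its points are joined by pseudo-orbits inside the set, with
arbitrarily small jumps.

\begin{theorem}\label{thm_det}
Let $F$ be a $C^2$ diffeomorphism of $\R^2$ with
$0<\det DF\leq\e^{-\gamma}<1$. Let $A$ be an asymptotically stable invariant
continuum with basin $B$. Let $G$ be any bounded connected open set such that
\[
A\subset G\subset B,\qquad F(G)\subset G,\qquad \Gb\not\subset B ,
\]
and define $X,Y,\cO$ by~\eqref{XY}. Then Assertions 1 and 3 of
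Theorem~\ref{thm_gates} hold, the reference to $U$ being omitted. Moreover,
every chain transitive subset of $\Gb$ is either contained in $A$, or is one
periodic orbit in $\cO$.
\end{theorem}

The proof has four steps. The first, in Section~\ref{sec_sep}, is the main new
ingredient. The iterates of a disc $D$ are exponentially thin. Hence a curve
in $D$ which joins the two sides of a local stable manifold, even by going
around its end, has iterates which keep passing near that manifold, and cannot
lie in $B$. So $G$ lies on one side of each Pesin stable manifold in $Y$, and
this leaves room only for periodic measures.

The second step, in Sections~\ref{ssec_rot} and~\ref{ssec_conv}, shows that
all points of $Y$ turn around $A$ at the same rate, up to a bounded error.
Brouwer's translation theorem then implies that all orbits in $Y$ converge to
gates. The third step, in Section~\ref{ssec_cyc}, excludes heteroclinic
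cycles. The last one, in Section~\ref{sec_exit}, shows that the diffusion
stays close to $\Gb$ until it exits.

\subsection{Discussion}

\subsubsection*{Why the chaotic saddle is not seen}
If a gate belongs to a chaotic saddle, then $U=R$ on the whole saddle.
However, the rest of the saddle is reached at this cost only by paths which
have already left $B$. The first exit sees only the part of the boundary which
touches the closure of the well.

\subsubsection*{Role of the hypotheses}
Without H2 the result is false. Take a rotation-invariant flow with a sink
whose basin is bounded by a repelling circle, on which $F$ is an irrational
rotation. Then $\partial B$ contains no periodic point. Adding a strongly
contracting third variable shows that negative divergence does not suffice in
dimension three.

\subsubsection*{Rotation numbers of basins}
Let $F$, $A$ and $B\neq\R^2$ be as in Theorem~\ref{thm_det}, and suppose that
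bounded sets have bounded forward orbits. Let $D'$ be the forward orbit of an
open disc which contains $A$ and a point outside $B$. The theorem applies to
the component of $B\cap D'$ containing $A$. Thus every such basin has a
rational prime-end rotation number. It also has an accessible periodic
boundary point, by the end of Section~\ref{ssec_cyc}.

\subsubsection*{What is not proved}
For Kupka--Smale systems, the results reduce the exit through a fractal
boundary to the crossing of the local stable manifold of a hyperbolic periodic
orbit. This is the analogue of the setting of~\cite{BG1,BG2}, with a
contracting direction added. We do not compute the prefactor or the cycling
profile, and we do not claim that the gate is unique. For the forced pendulum,
lifted to the plane, the boundedness of $G$ remains a hypothesis.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
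\section{The separation property}\label{sec_sep}

In this section and the next, we work in the setting of
Theorem~\ref{thm_det}. The standard facts (F1)--(F4) are stated in the
Appendix. The set $Y$ is compact and invariant. It is nonempty because
$\Gb\setminus B$ is compact, nonempty and forward invariant. We fix a round
open disc $D\supset\Gb$, and denote by $G^*$ the component of $B\cap D$ which
contains $G$.

\begin{lemma}\label{lem_area}
A compact set $K$ with $F^{-k}(K)\subset K$ for some $k\geq1$ does not
separate the plane. The sets $A$ and $X$ are non-separating continua of area
zero. The basin $B$ is connected and simply connected.
\end{lemma}

\begin{proof}
If $\Omega$ were a bounded component of $\R^2\setminus K$, the sets
$F^{-kn}(\Omega)$ would have their boundary in $K$, and thus lie in its convex
hull. But their areas tend to infinity. The sets $A$ and $X$ are invariant
continua, which gives the second claim.

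The component of $B$ containing $A$ is invariant and absorbs every orbit of
$B$, so it equals $B$. Let $J\subset B$ be a Jordan curve with interior
$\Omega$. Since $\area F^n(\Omega)\to0$, all points of $F^n(\Omega)$ are
within $o(1)$ of $F^n(J)$, which tends uniformly to $A$. Hence
$\Omega\subset B$.
\end{proof}

\subsection{Going around a stable manifold}

Equip $S=[-1,1]^2$ with coordinates $(\xi,\eta)$ and the maximum norm. A
\emph{chart sequence} for a point $z$, with constants $\eps\in(0,\frac1{10})$
and $C$, consists of affine bijections $\Psi_k$ of $\R^2$, $k\geq0$, with
$\Psi_k(0)=F^k(z)$ and the following properties. On $S$, the map
$H_k=\Psi_{k+1}^{-1}\circ F\circ\Psi_k$ has the form
\begin{equation}\label{chart1}
H_k(\xi,\eta)=(a_k\xi,s_k\eta)+r_k(\xi,\eta),\quad
1+10\eps\leq a_k\leq C,\quad |s_k|\leq1-10\eps,\quad
\operatorname{Lip}r_k\leq\eps .
\end{equation}
Furthermore, the Jordan domains $\Delta_k=\Psi_k^{-1}(F^k(D))$ and the charts
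satisfy
\begin{equation}\label{chart2}
\area\Delta_k\leq C\e^{-\eps k},\qquad \diam\Psi_k(S)\leq C\e^{-\eps k}.
\end{equation}

We have $H_k(S)\subset\{|\eta|\leq1-9\eps\}$, so orbits can leave $S$ only
sideways. A point of $S$ has \emph{type} $\pm$ at time $k$ if its orbit under
$H_k,H_{k+1},\dots$ leaves $S$, and first does so into $\{\pm\xi>1\}$. Points
with $\pm\xi\geq1-\eps$ leave in one step and have type $\pm$. It follows that
each type forms an open subset of $S$.

If the difference of two points satisfies $|\delta\xi|\geq|\delta\eta|$, so
does the difference of their images, and $|\delta\xi|$ grows by a factor of at
least $1+9\eps$. Hence each horizontal segment contains at most one point
without type, and by connectedness exactly one. These points form a
$1$-Lipschitz graph over the $\eta$-axis, with type $-$ on its left and type
$+$ on its right. For $k=0$, we call the image of this graph under $\Psi_0$
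the \emph{leaf} $L(z)$. By~\eqref{chart2},
$\diam F^k(L(z))\leq C\e^{-\eps k}$.

\begin{prop}\label{prop_sep}
Let $z\notin B$ have a chart sequence. There is an $r>0$, depending only on
$\eps$ and $C$, such that $G^*\cap\Psi_0([-r,r]^2)$ does not contain points of
both types.
\end{prop}

\begin{proof}
Choose $k_0$ with $C\e^{-\eps k_0}<\eps^2$, and set $r=(C+1)^{-k_0}$. Suppose
that there are two such points of opposite types. Join them by a path
$\Gamma\subset G^*$, and let
$\Gamma_k=\Psi_k^{-1}(F^k(\Gamma))\subset\Delta_k$. We claim that for every
$k\geq k_0$,
\begin{equation}\label{claim}
\parbox{0.8\textwidth}{there is a path $\beta_k$ in $S\cap\Delta_k$ from a
point of $\Gamma_k$ of type $-$ to a point of $\Gamma_k$ of type $+$.}
\end{equation}
This implies $\dist(F^k(\Gamma),F^k(z))\to0$, which is absurd because
$F^k(\Gamma)$ tends uniformly to $A$ while $F^k(z)\notin B$.

For $k=k_0$, take the image of the straight segment joining the two points.
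This segment lies in $D$, and it stays in the charts up to time $k_0$ by the
choice of $r$.

Assume~\eqref{claim} for some $k$. The path $\beta=H_k(\beta_k)$ lies in
$\Delta_{k+1}\cap\{|\eta|\leq1-9\eps\}$, and its endpoints are on
$\Gamma_{k+1}$. By Fubini's theorem, there is an $\ell\in(1-\eps,1)$ such that
the lines $\{\xi=\pm\ell\}$ avoid these endpoints, and meet $\Delta_{k+1}$ in
a set of total length less than $\eps$. The components of this set are
cross-cuts of $\Delta_{k+1}$. Finitely many of them meet $\beta$, and those
lie in $S$.

For each of these cross-cuts in turn, replace the part of $\beta$ between its
first and its last visit by a segment of the cross-cut. The new path, still
called $\beta$, lies in $\Delta_{k+1}\cap\{|\eta|<1\}$, and visits each
cross-cut during at most one interval of time. The two sides of a cross-cut
belong to different components of its complement in $\Delta_{k+1}$. So if
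$\beta$ arrives at a cross-cut from one side and leaves to the other, this
cross-cut separates the endpoints of $\beta$. It must then meet the connected
set $\Gamma_{k+1}$.

In view of the types, $\beta$ starts in $\{\xi<\ell\}$ and ends in
$\{\xi>-\ell\}$. Let $t_0$ be the supremum of the times at which $\xi<-\ell$,
or the initial time if there are none. Let $t_1$ be the infimum of the later
times at which $\xi>\ell$, or the final time if there are none. Then
$\beta([t_0,t_1])\subset S$. If $t_0$ is the initial time, $\beta(t_0)$ is a
point of $\Gamma_{k+1}$ of type $-$. Otherwise $\beta(t_0)$ lies on a
cross-cut in $\{\xi=-\ell\}$ which $\beta$ traverses from left to right. We
prolong $\beta([t_0,t_1])$ along this cross-cut to a point of $\Gamma_{k+1}$,
which has type $-$ since $\ell>1-\eps$. Doing the same at $t_1$ gives
$\beta_{k+1}$.
\end{proof}

\subsection{Invariant measures}

\begin{prop}\label{prop_meas}
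Every ergodic invariant probability measure $\mathfrak m$ on $Y$ is carried by
a periodic orbit. Its larger Lyapunov exponent is nonnegative, and its points
have chart sequences. In particular, $\cO\neq\emptyset$.
\end{prop}

\begin{proof}
The exponents $\chi_1\geq\chi_2$ satisfy $\chi_1+\chi_2\leq-\gamma$. If
$\chi_1<0$, then by Pesin's stable manifold theorem almost every $z$ has a
neighbourhood of points whose orbits are asymptotic to that of $z$. This
neighbourhood is disjoint from $B$, contradicting $z\in\Gb$. Thus
$\chi_1\geq0$ and $\chi_2\leq-\gamma$.

Let $\kappa=\gamma/10$. The Oseledets--Pesin reduction theorem~\cite{KM}
provides measurable invertible matrices $P(z)$ with $\|P(z)\|\leq1$, and a
finite measurable function $c(z)$, such that almost everywhere
$P(Fz)^{-1}DF(z)P(z)$ is diagonal with entries of modulus in
$[\e^{\chi_i-\kappa},\e^{\chi_i+\kappa}]$, and
$\|P(F^kz)^{-1}\|\leq c(z)\e^{\kappa k}$. Set
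\[
\Psi_k(v)=F^k(z)+\rho\,\e^{-2\kappa k}P(F^kz)v ,
\]
reversing the $\xi$-axis where necessary to make $a_k$ positive. Then
$\e^{\kappa}\leq a_k\leq\e^{\chi_1+3\kappa}$ and $|s_k|\leq\e^{-7\kappa}$.
Since $F$ is $C^2$, we have
$\operatorname{Lip}r_k\leq\mathrm{const}\,\rho\,c(z)\e^{-\kappa k}$. Finally,
$\area\Delta_k\leq\mathrm{const}\,\rho^{-2}c(z)^2\e^{-4\kappa k}$. For small
$\rho$, this is a chart sequence.

By Lusin's theorem, there is a compact set $K\subset Y$ of positive measure on
which $c$ is bounded and $P$ is continuous. We use the same $\rho$, $\eps$ and
$C$ for all its points. After replacing $K$ by a subset of positive measure
and small diameter, the charts $\Psi_0$ of its points are as close to each
other as we like. In any one of these charts, the parts of the leaves $L(z)$,
$z\in K$, lying in $\{|\eta|\leq\frac12\}$ are then graphs over
$[-\frac12,\frac12]$.

Suppose that three of these leaves are pairwise disjoint. They are then
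ordered from left to right. In the chart of the middle one, the base points of
the other two lie in $(-r,r)^2$ and have opposite types. The same holds for
nearby points of $G$, contrary to Proposition~\ref{prop_sep}.

Hence there are two leaves such that every $L(z)$, $z\in K$, meets one of
them. So $K$ has a subset $K'$ of positive measure with
$\diam F^k(K')\to0$. Since $\mathfrak m$ is invariant, it has an atom, and
since it is ergodic, it is carried by a periodic orbit.
\end{proof}

\subsection{The neighbourhood of a gate}

\begin{prop}\label{prop_loc}
Let $O\in Y$ be a fixed point of $\Phi=F^k$. Its multipliers satisfy
$\mu\geq1>\nu>0$. There are $C^1$ coordinates, centred at $O$, such that on
any sufficiently small box $Q=\{|\xi|,|\eta|\leq\delta\}$,
\begin{equation}\label{nf}
\Phi(\xi,\eta)=\bigl(a(\xi,\eta)\xi,\ s(\xi,\eta)\eta\bigr),\qquad
0<a\leq\alpha,\quad0<s\leq\beta,
\end{equation}
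with constants $\alpha>1$ and $\beta<1/\alpha$, and the following holds.
\begin{enumerate}
\item[\rm(a)] The axis $\{\xi=0\}$ is disjoint from $B$, and
$G^*\cap Q\subset\{\xi>0\}$.
\item[\rm(b)] $\Phi$ moves the points of $E=\{0<\xi\leq\delta,\ \eta=0\}$ to
the right, and the forward orbit of every point with $\xi>0$ leaves $Q$.
\item[\rm(c)] $E\subset X$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition~\ref{prop_meas}, $|\mu|\geq1>|\nu|$. Points of the strong
stable manifold approach the orbit of $O$ faster than the charts shrink, so
this manifold coincides with $L(O)$ near $O$. It is disjoint from $B$. By
Proposition~\ref{prop_sep}, $G^*$ lies on one side of it near $O$. As
$O\in\Gb$ and $\Phi(G)\subset G$, this side is preserved. Thus $\mu>0$, and
$\nu>0$ because $0<\mu\nu<1$. Straightening the strong stable manifold and a
$C^1$ centre-unstable curve gives~\eqref{nf} and (a).

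Near $O$ there is an invariant foliation by curves transverse to
$\{\eta=0\}$, which are contracted by $\Phi$ and include
$\{\xi=0\}$~\cite{HPS}. Suppose that fixed points in $E$ accumulate at $O$, or
that $E$ is attracted to $O$. Then all points near $O$ with $\xi>0$ stay near
$O$ forever, and so are not in $B$. This contradicts (a) and $O\in\Gb$. Hence
$\Phi$ moves $E$ to the right if $\delta$ is small, and the foliation gives
the rest of (b).

Points of $G$ tending to $O$ leave $Q$ after times which tend to infinity.
Their last positions in $Q$ accumulate at a point $u\in E\cap X$ with
$\Phi(u)\notin\operatorname{int}Q$. The arc $J=\Phi([O,u])$ contains $E$, and
its endpoints are in $X$. By Lemma~\ref{lem_area}, $X\cup J$ does not separate
the plane. By (F1), $X\cap J$ is connected, so $J\subset X$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
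\section{The dynamics on the exit set}

\subsection{Rotation around the attractor}\label{ssec_rot}

Identify $\R^2$ with $\mathbb C$, and fix $x^\star\in A$. Let $\Sigma$ be the
universal cover of the annulus $\R^2\setminus A$. Let $\theta\colon\Sigma\to\R$
be a determination of $\arg(x-x^\star)$, and let $\widetilde F$ be a lift of
$F$.

\begin{lemma}\label{lem_rot}
There are constants $\varrho$ and $C$ such that
\[
|\theta(\widetilde F^ny)-\theta(y)-2\pi n\varrho|\leq C
\]
for all $n\in\Z$ and all $y\in\Sigma$ lying over $Y$. Modulo $1$, the number
$\varrho$ is the prime-end rotation number of $B$.
\end{lemma}

\begin{proof}
For $c\in B$, let $\psi_c\colon B\to\D$ be a Riemann map with $\psi_c(c)=0$,
and let $h_c$ be a continuous determination on $B$ of
$\arg(\psi_c(x)/(x-c))$. We first show that $h_{x^\star}$ is bounded on
$F^N(G)$ for some $N$.

By Lemma~\ref{lem_area}, we can choose $c\in B\setminus X$ and a simple
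polygonal line $\lambda$ from $c$ to infinity which avoids $X$. It avoids
$F^N(\Gb)$ for some $N$. On the complement of $\lambda$, $\arg(x-c)$ has a
bounded continuous determination. Let $\lambda'$ be the part of $\lambda$
before it first leaves $B$. By (F2), $\psi_c(\lambda')$ is an arc from $0$ to
a point of the unit circle, and it has a tangent at $0$. So the argument is
bounded along this arc, and has a bounded continuous determination on
$\D\setminus\psi_c(\lambda')$. On the connected set $F^N(G)$, the function
$h_c$ is the difference of these two determinations, up to a constant. It is
therefore bounded there. Moreover $h_{x^\star}-h_c$ is bounded on $B$, because
$\psi_{x^\star}/\psi_c$ and $(x-c)/(x-x^\star)$ have bounded arguments outside
a smooth arc joining $c$ to $x^\star$ in $B$.

By (F2), $\psi_{x^\star}$ conjugates $F$ to a map which extends to a
homeomorphism of $\overline\D$. The function $\theta+h_{x^\star}$ is a
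determination of $\arg\psi_{x^\star}$, so $\widetilde F$ selects a lift of the
boundary homeomorphism. Let $2\pi\varrho$ be its mean displacement. The
displacement of its $n$th iterate differs from $2\pi n\varrho$ by at most
$2\pi$. For fixed $n\geq0$, the increment of $\theta+h_{x^\star}$ under
$\widetilde F^n$ therefore differs from $2\pi n\varrho$ by at most $3\pi$ at
all points $x$ for which $|\psi_{x^\star}(x)|$ is close enough to $1$. Let
$x\in F^N(G)$ tend to a point of $Y$. Since $F^n(x)\in F^N(G)$, we obtain the
bound. Negative $n$ are covered by the invariance of $Y$.
\end{proof}

Since $\cO\neq\emptyset$, the number $\varrho=p/q$ is rational, and $q$
divides the period of each point of $\cO$. From now on $\Phi=F^q$. It has a
lift $\widetilde\Phi$ whose orbits over $Y$ are relatively compact in
$\Sigma$.

\subsection{Convergence of orbits}\label{ssec_conv}

\begin{prop}\label{prop_conv}
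The set $\cO$ is finite, and its points have minimal period $q$. Every orbit
of $\Phi$ in $Y$ converges to a point of $\cO$ in each direction of time.
\end{prop}

\begin{proof}
Let $\cO'$ be the set of fixed points of $\Phi$ in $Y$. It is compact, and
discrete by Proposition~\ref{prop_loc}, hence finite. It suffices to prove
convergence to $\cO'$, since this implies $\cO=\cO'$. Choose boxes $Q$ around
the points of $\cO'$, disjoint from each other and from $A$.

We first construct a simply connected domain $M\supset\Gb\setminus\cO'$ which
contains no fixed point of $\Phi$ outside $A$. Let $\widehat G$ be the union
of $\Gb$ and of the bounded components of its complement, and let $\Omega$ be
such a component. The boundary of $\Phi^n(\Omega)$ lies in $\Gb$. So if
$\Phi^n(\Omega)$ meets $\Omega$, it contains $\Omega$, which area contraction
forbids. Consequently $\Omega$ contains no fixed point. Nor does it meet a
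half-box $\operatorname{int}Q\cap\{\xi<0\}$, because such a half-box is
connected, avoids $\Gb$, and meets its own image.

The fixed points of $\Phi$ outside $A$ and the interiors of the boxes thus
form a closed set disjoint from $\widehat G$. By (F1), there is a Jordan
domain containing $\widehat G$ which avoids this set, as well as the point
$(-\delta/2,0)$ of each box. Remove from it the slits
$\{-\delta\leq\xi\leq0,\ \eta=0\}$, which contain all fixed points in the
boxes. Each slit meets the complement of the Jordan domain, so the remaining
components are simply connected. We let $M$ be the one which contains the
connected set $\Gb\setminus\cO'$.

We now use a lifting argument, as in Brown's proof~\cite{Brown} of the
Cartwright--Littlewood theorem. Let $\widetilde M$ and $\widetilde T$ be the
preimages in $\Sigma$ of $M\setminus A$ and of
$T=\Gb\setminus(A\cup\cO')$. By (F1), $\widetilde M$ is connected and simply
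connected. Also, $G\setminus A$ is connected and contains a Jordan curve
around $A$, so its preimage is connected. Hence $\widetilde T$ is connected,
and clearly $\widetilde\Phi(\widetilde T)\subset\widetilde T$.

Let $\Sigma_0$ be the component of
$\Sigma\setminus\operatorname{Fix}\widetilde\Phi$ containing $\widetilde M$.
It is invariant, and its universal cover is a plane. Lift the inclusion of
$\widetilde M$ to a map $\iota$ into this plane. Choose a lift
$\widehat\Phi$ of $\widetilde\Phi$ such that
$\widehat\Phi\circ\iota=\iota\circ\widetilde\Phi$ at one point of
$\widetilde T$. By connectedness, this relation holds on all of
$\widetilde T$. Since $\widehat\Phi$ has no fixed point, (F3) shows that no
orbit in $\widetilde T$ accumulates at a point of $\widetilde T$.

An orbit over $Y\setminus\cO'$ is relatively compact. Hence the limit sets of
its projection lie in the finite set $\cO'$ of fixed points, and each of them
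is a single point.
\end{proof}

\subsection{Absence of cycles}\label{ssec_cyc}

The mechanism of the next proof is the one which produces horseshoes near a
dissipative homoclinic tangency~\cite{GS}. Here we must allow for
non-hyperbolic points, tangencies of any order, and saddle connections.

\begin{prop}\label{prop_cyc}
There are no points $O_1,\dots,O_k,O_{k+1}=O_1$ in $\cO$, $k\geq1$, such that
each $O_i$ is joined to $O_{i+1}$ by a nonconstant orbit of $\Phi$ in $Y$.
\end{prop}

\begin{proof}
Suppose there is such a cycle, with $O_1,\dots,O_k$ distinct. We attach the
index $i$ to the objects of Proposition~\ref{prop_loc} at $O_i$. By that
proposition, the orbit from $O_i$ to $O_{i+1}$ lies on the branch
$W^u_i=\bigcup_n\Phi^n(E_i)\subset X$, and reaches the axis $\{\xi=0\}$ of
$Q_{i+1}$.

\smallskip\noindent\emph{Step 1. Two kinds of links.}
Let $J_i\neq\emptyset$ be the set of points of $W^u_i$ which have an iterate
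on the axis of $Q_{i+1}$. Call the link $i$ \emph{flat} if each point of $J_i$
has a neighbourhood in $W^u_i$ which one iterate of $\Phi$ maps into this
axis.

For a flat link, $J_i=W^u_i$. Indeed, $J_i$ is open in $W^u_i$, and each of
its components runs monotonically along the strong stable manifold of
$O_{i+1}$. If a component had an endpoint $c\in W^u_i\setminus J_i$, it would
run to infinity along that manifold. A whole stable branch would then converge
to $c$, forcing $\Phi(c)=c$, which is impossible on $W^u_i$. So for a flat
link, $W^u_i$ is an open arc from $O_i$ to $O_{i+1}$. By
Lemma~\ref{lem_area}, $X$ contains no Jordan curve. Hence some link is not
flat.

For a link which is not flat, choose $u_i\in E_i\cap J_i$, close to $O_i$, at
which the defining property fails. Choose $n_i$ such that $\Phi^{n_i}(u_i)$
lies on the axis in $\operatorname{int}Q_{i+1}$, and a compact neighbourhood
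$V_{i+1}\subset\operatorname{int}Q_{i+1}\setminus\{\eta=0\}$ of this point.
Choose $c_i>0$ such that $u_i$ is interior to the fundamental arc of $E_i$
from $(c_i,0)$ to $\Phi(c_i,0)$. Let $I_i$ be a small closed arc around $u_i$,
interior to this fundamental arc, with
$\Phi^{n_i}(I_i)\subset\operatorname{int}V_{i+1}$. On $\Phi^{n_i}(I_i)$, the
coordinate $\xi$ has minimum $0$ and a positive maximum. Let $\omega_0>0$ be
small, and in particular smaller than all these maxima.

For a flat link, choose any small $c_i>0$. Choose $n_i$ such that $\Phi^{n_i}$
maps a neighbourhood in $E_i$ of the fundamental arc into the axis in
$\operatorname{int}Q_{i+1}$.

\smallskip\noindent\emph{Step 2. Passage estimates.}
Relabel so that the link arriving at $O_1$ is not flat, the links
$1,\dots,r-1$ are flat, and the link $r$ is not. Let $y\in X\cap V_1$ with
$0<\xi(y)\leq\omega_0$. We follow its orbit through $Q_1,\dots,Q_r$. It enters
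$Q_j$ at an abscissa $\xi_j>0$. After $N_j$ steps it first satisfies
$\xi\geq c_j$; call this its exit point, and let $h_j>0$ be the value of
$|\eta|$ there. If $j<r$, it enters $Q_{j+1}$ after $n_j$ further steps.
By~\eqref{nf} and flatness,
\[
h_j\leq\delta\beta_j^{N_j},\qquad \xi_j\geq c_j\alpha_j^{-N_j},\qquad
0<\xi_{j+1}\leq Ch_j .
\]
Here $\xi_{j+1}\neq0$ because $h_j\neq0$, and $\xi_{j+1}\geq0$ because
$y\in X$. Let $\lambda=\max_j\alpha_j\beta_j<1$. For two such points $y,y'$
and any constant $K$, we obtain
\begin{equation}\label{race}
N_j(y)\geq N_j(y')-K
\quad\Longrightarrow\quad
h_j(y)\leq C_K\lambda^{N_j(y')}\xi_j(y').
\end{equation}
Take $y'=y$. If $\omega_0$ is small, we find inductively that all $N_j$ are
large, that $\xi_{j+1}\leq\xi_j$, and that $h_{j+1}\leq h_j$. In particular,
the orbit does follow the route described. Moreover, all $N_j$ tend to
infinity uniformly as $\xi(y)\to0$.

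The exit point in $Q_r$ lies between a short vertical segment through
$(c_r,0)$ and the image of this segment. On this region, choose a continuous
function $\vartheta$ which equals $0$ on the segment, equals $1$ on its image,
and takes values in $(0,1)$ in between. We arrange that for some closed
interval $J\subset(0,1)$, the set $\vartheta^{-1}(J)$ consists of the points
which project vertically into $I_r$, and that $\vartheta$ is a strictly
increasing function of $\xi$ alone there. If $\Phi^n(y)$ is the exit point in
$Q_r$, put
\[
t(y)=n-\vartheta(\Phi^ny).
\]
The function $t$ is continuous, since the jumps of $n$ are compensated by
those of $\vartheta$. It differs from $N_1+\dots+N_r$ by a bounded amount.

\smallskip\noindent\emph{Step 3. Crossings reproduce themselves.}
Let $0<\omega<\omega_0$. A \emph{crossing} is an arc in one of the sets
$X\cap V_i$ on which the range of $\xi$ is $[\omega,\omega_0]$. We claim that
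if $\omega$ is small, every crossing has a subarc which a positive iterate of
$\Phi$ maps onto a crossing.

Consider a crossing in $V_1$, and a point $y'$ on it with $\xi(y')=\omega$.
Let $n=\lfloor t(y')\rfloor$. As $\omega\to0$ we have $n\to\infty$, while $t$
is bounded on the compact set $X\cap V_1\cap\{\xi=\omega_0\}$. So there is a
subarc $\Gamma$ on which the range of $t$ is $n-J$. Then $\Phi^n(\Gamma)$
consists of exit points in $Q_r$, and projects onto $I_r$.

For $y\in\Gamma$ we have $t(y)\geq t(y')-2$. Hence $N_j(y)\geq N_j(y')-K$ for
some $j$, with $K$ independent of $\omega$. By~\eqref{race},
\[
h_r(y)\leq h_j(y)\leq C_K\lambda^{N_j(y')}\omega=o(\omega),
\]
uniformly over all crossings. So $\Phi^{n+n_r}(\Gamma)$ is within Hausdorff
distance $o(\omega)$ of $\Phi^{n_r}(I_r)$. It lies in $V_{r+1}$, and $\xi$
takes on it values below $\omega$ and above $\omega_0$. This proves the claim.

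For a link which is not flat, $\Phi^{n_i}(I_i)$ contains a crossing. Applying
the claim repeatedly gives nested compact subarcs. A point in their
intersection lies in $X$, and its orbit visits $\bigcup V_i$ infinitely often.
This is impossible, because every orbit in $X$ converges to $A$ or to a point
of $\cO$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_det}]
Assertion 1 is contained in Propositions~\ref{prop_meas}, \ref{prop_loc}
and~\ref{prop_conv}. A chain transitive subset of $\Gb$ lies in $X$. By (F4),
it lies in $A$ or in $Y$. Each point of $\cO$ is an isolated invariant set of
$\Phi|_Y$ by Proposition~\ref{prop_loc}. So (F4) and
Propositions~\ref{prop_conv} and~\ref{prop_cyc} show that a chain transitive
subset of $Y$ lies in $\cO$, and is therefore one orbit.

The orbits in $Y\setminus\cO$ are heteroclinic. They are tangencies, because
the unstable branches lie in $X$, which stays on one side of each local strong
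stable manifold. If no such orbit leaves $O\in\cO$, then
$E\subset X\setminus Y\subset B$. A neighbourhood of a fundamental arc of $E$
then lies in $B$, and all points near $O$ with $\xi>0$ pass through it. Hence
they lie in $B$. Since there is no cycle, at least one gate always has this
property.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Properties of the exit}\label{sec_exit}

We return to Equation~\eqref{sde} and assume H1--H5. By Liouville's formula,
$0<\det DF\leq\e^{-\gamma}$. Set $V=\min(U,R)$, so that
$V(F_u(x))\leq V(x)+I(u)$.

\subsection{Optimal exit paths}

Call $(x,x')$ an \emph{$\eps$-step} if there is a control $u$ with
\begin{equation}\label{step}
V(x)+I(u)\leq R+\eps,\qquad|x'-F_u(x)|\leq\eps .
\end{equation}

\begin{lemma}\label{lem_V}
The function $V$ is continuous, and $U\leq R$ on $\Gb$. If $(x,x')$ is a
$0$-step with control $u\neq0$, then $x'\in\Gb\cap B$. The well $G$ satisfies
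the assumptions of Theorem~\ref{thm_det}.
\end{lemma}

\begin{proof}
Let $x\in G$. The last step of a nearly optimal path to $x$ starts in the
bounded set $G$. Modifying it with Lemma~\ref{lem_ctrl} gives
$U(x')\leq U(x)+C|x-x'|$ whenever $|x-x'|$ is below a fixed constant. This
proves the first two claims.

For a $0$-step with $u\neq0$, we have $x\in G$, and $F_{(1-s)u}(x)\in G$ for
$0<s\leq1$. Thus $x'\in\Gb$. From $F_{(1-s)u}(x)$ one can steer to $F(x')$
with action $O(s^2)$. Hence, for small $s$,
\[
U(F(x'))\leq U(x)+(1-s)^2I(u)+O(s^2)<R ,
\]
and so $x'\in B$.

The attractor has a compact neighbourhood in $B$ which $F$ maps into its
interior. Small controls preserve this neighbourhood, so $R>0$ and
$A\subset G$. Clearly $G$ is open and $F(G)\subset G\subset B$. Scaling the
controls of a path down to zero joins any point of $G$ to $A$ within $G$, so
$G$ is connected.

Before proving $\Gb\not\subset B$, we record a consequence of what precedes.
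By weak compactness, a limit of $\eps$-steps with $\eps\to0$ is a $0$-step.
Moreover, $\Gb$ and $B$ are forward invariant. Therefore
\begin{equation}\label{back}
\parbox{0.8\textwidth}{a sequence of $0$-steps which ends outside $\Gb$
(outside $B$) has zero controls, and is an orbit of $F$ outside $\Gb$ (outside
$B$).}
\end{equation}

Suppose that $\Gb$ has a compact neighbourhood $K\subset B$. Paths from $A$ to
the complement of $B$ with action at most $R+\eps$ consist of $\eps$-steps.
Stop them when they first leave $K$, put the origin of time there, and take a
limit as $\eps\to0$. By~\eqref{back}, the limit is an orbit outside $\Gb$. It
cannot start in $A$, so it is infinite in the past. But a backward orbit
contained in a compact subset of $B$ lies in $A$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_gates}]
Assertions 1 and 3 follow from Lemma~\ref{lem_V} and Theorem~\ref{thm_det}.

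Let $K\subset G$ be a compact neighbourhood of $A$. Take paths from $A$ to the
complement of $B$ whose actions tend to $R$, and continue them with zero
control. Put the origin of time at their last visit to $K$. A weak limit
satisfies $x_0\in K$ and $U(x_0)+\sum I(u_n)\leq R$, and avoids the interior
of $K$ for $n\geq1$. It is an optimal exit path.

Any optimal exit path consists of $0$-steps, so it stays in $\Gb$. Since
$\|u_n\|\to0$, we have $|x_{n+1}-F(x_n)|\to0$. By (F4), its set of limit
points is chain transitive. This set is not contained in $A$, so it is a gate
by Theorem~\ref{thm_det}.
\end{proof}

\subsection{Confinement to the well}

A path may have slightly more action than $R$. We show that this does not
allow it to move away from the well, as long as it stays in the basin.

\begin{lemma}\label{lem_iso}
For small $\rho_0>0$, every backward orbit of $F$ contained in the compact set
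$Z=\{x\in\overline{G^*}\colon\dist(x,G)\leq\rho_0\}$ lies in $X$.
\end{lemma}

\begin{proof}
We claim that for small $\rho_0$, every chain transitive subset of $Z$ lies in
$A$ or is a gate. Otherwise there are counterexamples $K_n$, with
$\rho_0\to0$, which converge to a chain transitive set $K\subset\Gb$. If
$K\subset A$, then $K_n\subset B$ for large $n$, and so $K_n\subset A$. If $K$
is a gate, then for large $n$ each orbit of $\Phi$ in $K_n$ stays in one of
the sets $Q\cap\{\xi\geq0\}$. Proposition~\ref{prop_loc} then gives $K_n=K$.
This proves the claim.

The $\alpha$-limit set of a backward orbit in $Z$ is chain transitive. If it
lies in $A$, so does the orbit. If it is a gate, the orbit meets one of the
sets $E\cup\{O\}\subset X$.
\end{proof}

We fix such a $\rho_0$, smaller than $\dist(G,\partial D)$. An $\eps$-step
$(x,x')$ is \emph{inside $B$} if, for a control as in~\eqref{step}, there is a
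path $z\colon[0,1]\to B$ from $F(x)$ to $x'$ with
\begin{equation}\label{inside}
|z(t)-F_{u1_{[0,t]}}(x)|\leq\eps\qquad\text{for all }t\in[0,1].
\end{equation}
Each $(x,z(t))$ is then also an $\eps$-step inside $B$.

\begin{lemma}\label{lem_conf}
For every $\rho\in(0,\rho_0]$ there is an $\eps>0$ such that every sequence of
$\eps$-steps inside $B$ which starts in $G$ stays in $G^*$, and within
distance $\rho$ of $G$.
\end{lemma}

\begin{proof}
Let $G_n$ be the set of points reached in $n$ such steps. The set $G_{n+1}$ is
the union of $F(G_n)$ and of paths attached to it. By induction, $G_n$ is a
connected subset of $B$ which contains $A$. So $G_n\subset G^*$ whenever $G_n$
lies within distance $\rho$ of $G$.

Suppose that for a sequence $\eps\to0$, there is a first $n$ for which $G_n$
has a point at distance greater than $\rho$ from $G$. Take a sequence of steps
ending at this point. All its earlier points lie in $Z$. Put the origin of
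time at the end, and pass to a limit. By~\eqref{back}, we obtain an orbit
outside $\Gb$, which must be infinite in the past. This contradicts
Lemma~\ref{lem_iso}.
\end{proof}

\subsection{The exit law}

\begin{proof}[Proof of Theorem~\ref{thm_exit}]
We use Schilder's theorem~\cite{FW} on bounded intervals of time. For any
$\vartheta>0$, the path $\sigma W$ lies within $\vartheta$ of the primitive of
a given control of action $c$ with probability at least
$\e^{-(c+o(1))/\sigma^2}$. It is at distance at least $\vartheta$ from the
primitives of all controls of action at most $c$ with probability at most
$\e^{-(c+o(1))/\sigma^2}$. By H1, the solution depends continuously on its
initial point and on $\sigma W$. We say that an event is \emph{typical} if its
probability tends to one as $\sigma\to0$. Fix a small $\eps>0$.

\smallskip\noindent\emph{Step 1. Forcing an exit.}
Starting from $y\in Y$, follow the flow until it is very close to a point of
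$\cO$. By Lemma~\ref{lem_ctrl}, for small $d>0$ we can steer to the point
$(d,0)$ of its box, and then in $q$ periods to $(-d,0)$, with arbitrarily
small action. Let $n$ be the final time. If the sample path is close enough to
this controlled path, then $\varphi_{n,t}(x_t)$ moves inside the box from
$\{\xi>0\}$ to $\{\xi<0\}$ as $t$ runs through $[n-q,n]$. It meets the axis,
so $\tau\leq n$.

Starting from a point of $A$, we can use the dense orbit to reach any other
point of $A$ with arbitrarily small action. From there we can come arbitrarily
close to $Y$ with action less than $R$, and proceed as before.

By compactness, there are bounded open sets $K_A$ and $K_Y$ with
$A\subset K_A\subset G$ and $Y\subset K_Y$, and an integer $M_1$, with the
following properties. We have $V<\eps$ on $K_A$ and $V>R-\eps$ on $K_Y$. For
small $\sigma$, the probability of $\{\tau\leq M_1\}$ is at least
$\e^{-(R+\eps)/\sigma^2}$ from any point of $K_A$, and at least
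$\e^{-\eps/\sigma^2}$ from any point of $K_Y$.

Typically the diffusion reaches $K_A$ at a bounded integer time before $\tau$,
so we may assume that $x_0\in K_A$. A \emph{visit} to $K_A$ or $K_Y$ is an
integer $n<\tau$ such that $x_n$ lies in that set. By the Markov property,
there are typically at most $\e^{(R+2\eps)/\sigma^2}$ visits to $K_A$, and at
most $\e^{2\eps/\sigma^2}$ visits to $K_Y$.

\smallskip\noindent\emph{Step 2. Covering $[0,\tau]$ by windows.}
There are $M_2$ and $\eps_2>0$ such that every pseudo-orbit in $Z$ with $M_2$
steps, and with jumps at most $\eps_2$, meets $K_A\cup K_Y$. Otherwise there
would be a forward orbit in $Z$ avoiding these sets. But its $\omega$-limit
set lies in $X$ by Lemma~\ref{lem_iso}, and therefore meets $A\cup Y$.

Choose $M_3$ so large that any control on $[0,M_3]$ of action at most
$R+3\eps$ has $M_2$ consecutive periods in $[1,M_3]$ during which
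$|F_{u_n}-F|\leq\eps_2/2$ on $Z$. The \emph{window} of a visit $n$ is the
interval $[n,n+M_3]$. Let $\vartheta\in(0,\eps)$ be small. By Step 1,
Schilder's theorem and the strong Markov property, the following event
$\mathcal T_\eps$ is typical: the numbers of visits obey the bounds of Step 1,
and in the window of every visit, the increment of $\sigma W$ is within
$\vartheta$ of the primitive of a control whose action is at most $R+3\eps$
for a visit to $K_A$, and at most $3\eps$ for a visit to $K_Y$.

Suppose that $\mathcal T_\eps$ occurs. Let $[n,n+1]$ be a period in such a
window, and let $u_n$ be the corresponding piece of the control. If
$\vartheta$ is small enough, then $V(x_n)+I(u_n)\leq R+5\eps$, and the path
\[
z(t)=\varphi_{n+1,n+t}(x_{n+t})
\]
satisfies~\eqref{inside} with $x=x_n$ and with error at most
$\min(\eps,\eps_2/2)$. It lies in $B$ as long as $n+t<\tau$. So each period of
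a window which is completed before $\tau$ gives a $5\eps$-step inside $B$.

We now argue by induction over the visits. As long as the windows cover the
past, Lemma~\ref{lem_conf} shows that $x_n\in Z$ for $n<\tau$. By the choice
of $M_3$, the current window then contains either $\tau$ or a further visit.
Hence the windows cover $[0,\tau]$.

\smallskip\noindent\emph{Step 3. The exit time.}
On $\mathcal T_\eps$ we thus have $\tau\leq2M_3\e^{(R+2\eps)/\sigma^2}$. On
the other hand, in the windows of the first $\e^{(R-4\eps)/\sigma^2}$ visits
to $K_A$, the noise is typically within $\vartheta$ of the primitive of a
control of action at most $R-3\eps$. In these windows $V(z(t))<R-\eps$, so
they contain neither $\tau$ nor a visit to $K_Y$. Hence, typically,
$\tau\geq\e^{(R-4\eps)/\sigma^2}-1$. This proves Assertion 1.

\smallskip\noindent\emph{Step 4. The exit path.}
Let $n^\star=\lceil\tau\rceil$. Put
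$y_0=\varphi_{n^\star,\tau}(x_\tau)\notin B$, and $y_j=x_{n^\star+j}$ for
$j<0$. On $\mathcal T_\eps$, these points form a sequence of $5\eps$-steps,
the last control being cut off at time $\tau$. By Lemma~\ref{lem_conf}, the
distance from $y_j$ to $G$ tends to zero with $\eps$, uniformly in $j<0$.

If Assertion 2 were false, we could choose a sequence $\eps\to0$ and
realisations in $\mathcal T_\eps$, with $\tau\to\infty$, which violate it.
Along a subsequence, each $y_j$ converges and each control converges weakly.
By~\eqref{back}, the limiting controls vanish, and the limit is a backward
orbit in $\Gb\setminus B$, that is, in $Y$. Since $\vartheta<\eps$, the
increments of the noise on $[\tau-M-1,\tau]$ then tend to zero uniformly. So
the sample paths on $[\tau-M,\tau]$ approach a deterministic solution through
$Y$. This is a contradiction.

Finally, every backward orbit in $Y$ converges to a gate. By compactness of
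$Y$, there is an $M$ such that every solution through $Y$ stays within
$\delta/2$ of a gate for a time $N$ within any interval of length $M$. So
Assertion 3 follows from Assertion 2.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Appendix}

\begin{lemma}\label{lem_ctrl}
Assume H1 and H3. On any bounded set of pairs $(x,u)$, the map
$(x,u)\mapsto F_u(x)$ is Lipschitz, and continuous for the weak topology in
$u$. Moreover, there are constants $c,C>0$ such that, on this set, every $y$
with $|y-F_u(x)|\leq c$ equals $F_{u'}(x)$ for some $u'$ with
$\|u'-u\|\leq C|y-F_u(x)|$.
\end{lemma}

\begin{proof}
Weak convergence of controls implies uniform convergence of their primitives.
By H1 and Gronwall's lemma, it implies uniform convergence of the solutions.
So the trajectories in question form a relatively compact set. Gronwall's
lemma then shows that $F_u(x)$ and its derivative in $u$ are Lipschitz.

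The adjoint of this derivative maps $p_1\in\R^2$ to $g(t)^{\mathsf T}p(t)$,
where $\dot p=-(\partial_xf)^{\mathsf T}p$ and $p(1)=p_1$. If
$g^{\mathsf T}p\equiv0$, differentiation gives
$(\partial_xf\,g-g')^{\mathsf T}p\equiv0$, and so $p=0$ by H3. By compactness,
the derivative has uniformly bounded right inverses. The contraction mapping
principle gives $u'$.
\end{proof}

We have used the following standard facts.
\begin{enumerate}
\item[(F1)] \emph{Plane topology}~\cite{Ku}. If two plane continua have
disconnected intersection, their union separates the plane. A non-separating
continuum has a basis of neighbourhoods which are Jordan domains. Removing it
from a connected open neighbourhood leaves a connected set, which is an
annulus if the neighbourhood is simply connected.
\item[(F2)] \emph{Prime ends}~\cite{Po,AY}. Let $\psi\colon B\to\D$ be a
Riemann map. An arc in $B$ which ends at a boundary point of $B$ in the sphere
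is mapped to an arc which ends at a point of the unit circle. If $F$ is a
homeomorphism of the plane with $F(B)=B$, then $\psi\circ F\circ\psi^{-1}$
extends to a homeomorphism of $\overline\D$. If $F$ preserves orientation, the
rotation number on the circle is called the prime-end rotation number.
\item[(F3)] \emph{Brouwer's theorem}~\cite{Fr}. The orbits of an
orientation-preserving homeomorphism of the plane without fixed points have no
accumulation points.
\item[(F4)] \emph{Chain transitivity}~\cite{HSZ}. Limit sets of bounded
orbits, and of bounded sequences with $|x_{n+1}-F(x_n)|\to0$, are chain
transitive. So are Hausdorff limits of chain transitive sets. A chain
transitive set which meets the basin of an attractor lies in the attractor. A
chain transitive set of $F$ is a union of chain transitive sets of $F^q$.
Finally, suppose that for a homeomorphism of a compact metric space, every
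fixed point is an isolated invariant set, every orbit converges to a fixed
point, and there is no heteroclinic cycle. Then every chain transitive set is
a fixed point.
\end{enumerate}

\end{document}
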